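\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wz}{W^{1,\infty}_0}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rco}{Rco}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Isotropic differential inclusions in any dimension]
{A differential inclusion: isotropic sets in any dimension and Lipschitz boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem
\[
Du\in E\ \text{ a.e. in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega,
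\]
where $\Omega\subset\R^n$ is open and $E$ is an arbitrary compact isotropic set of $m\times n$ matrices. We solve it in every dimension for piecewise $C^1$ data such that $D\varphi\in E\cup\inte E^{qc}$ a.e., where $E^{qc}$ is the quasiconvex hull. The same condition suffices for merely Lipschitz data if $n=2$, and it does not suffice if $n\ge3$ and $m\ge2$. For $2\times2$ matrices we determine exactly which affine data admit a solution.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be an open subset of $\R^n$ and let $\varphi:\Omega\to\R^m$ be locally Lipschitz. We look for a map $u$ such that
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
Du\in E &\text{a.e. in }\Omega,\\
u=\varphi &\text{on }\partial\Omega.
\end{array}
\right.
\end{equation}
The boundary condition means that $u-\varphi$ belongs to $\Wz(\Omega;\R^m)$, the space of bounded Lipschitz maps on $\R^n$ that vanish outside $\Omega$. Throughout, $E\subset\R^{m\times n}$ is nonempty, compact and \emph{isotropic}: $RES=E$ for all $R\in\mathcal O(m)$ and $S\in\mathcal O(n)$. Thus \eqref{P} is a constraint on the singular values of $Du$. We write $E^{qc}$ for the quasiconvex hull of $E$. Our main result is the following.

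\begin{thm}\label{main}
Let $m,n\ge1$. Assume that, for a.e. $x\in\Omega$, either $D\varphi(x)\in E$, or $x$ has a neighbourhood on which $D\varphi$ belongs a.e. to a compact subset of $\inte E^{qc}$. Then for every $\eps>0$ problem \eqref{P} has a solution with $\|u-\varphi\|_\infty\le\eps$.

In particular this holds if $\varphi$ is of class $C^1$ on an open subset of $\Omega$ of full measure and
\begin{equation}\label{ae}
D\varphi\in E\cup\inte E^{qc}\quad\text{a.e. in }\Omega.
\end{equation}
\end{thm}

The hull is the optimal one, even when its interior is empty.

\begin{cor}\label{closure}
Let $\Omega$ be bounded and nonempty, and let $\mathcal A$ be the set of matrices $\xi$ such that \eqref{P} is solvable for $\varphi(x)=\xi x$. Then $tE^{qc}\subset\mathcal A\subset E^{qc}$ for all $t\in[0,1)$. Hence $\overline{\mathcal A}=E^{qc}$.
\end{cor}

One would like \eqref{ae} alone to be sufficient, with no continuity of $D\varphi$. The next two theorems show that, for $m,n\ge2$, this is true for all isotropic sets exactly when $n=2$.

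\begin{thm}\label{plane}
If $n=2$, the conclusion of Theorem \ref{main} holds for every locally Lipschitz $\varphi$ satisfying \eqref{ae}.
\end{thm}

\begin{thm}\label{counter}
Let $n\ge3$, $m\ge2$, and let $E$ be the Euclidean unit sphere of $\R^{m\times n}$. For every bounded nonempty open set $\Omega$ there is a Lipschitz map $\varphi$ with $D\varphi\in\inte E^{qc}$ a.e. for which \eqref{P} has no solution.
\end{thm}

For $m=n=2$ we also decide what happens on $\partial E^{qc}$: Theorem \ref{affine} describes the set $\mathcal A$ exactly. We do not obtain such a description in higher dimensions.

Dacorogna and Marcellini \cite{DM} solved \eqref{P} when $E\subset\R^{n\times n}$ is given by one $n$-tuple of singular values. Croce \cite{C} treated all compact isotropic sets of invertible $2\times2$ matrices, for piecewise $C^1$ data with $D\varphi\in E\cup\inte\Rco E$. Here $\Rco E\subset E^{qc}$ is the smallest set that contains $E$ and is closed under taking rank one segments. Barroso, Croce and Ribeiro returned to the $2\times2$ problem, by convex integration in \cite{BCR1} and by the Baire category method in \cite{BCR2}. These three papers rely on the description of the hull due to Cardaliaguet and Tahraoui \cite{CT}, which is specific to $2\times2$ matrices. For $E=\mathcal O(n)$ and Lipschitz data, see Kirchheim, Spadaro and Sz\'ekelyhidi \cite{KSS}.

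The abstract theorems of \cite{DM,DP,MS} are usually applied through laminates, which reach only the rank one convex hull. We do not know whether that hull equals $E^{qc}$ for isotropic sets in higher dimensions. Our proof needs neither this fact nor a formula for $E^{qc}$.

The obstacle to using $E^{qc}$ is that interpolation with a cut-off function does not preserve a nonconvex constraint. We overcome it by first composing with an almost $1$-Lipschitz map whose gradient is almost zero throughout the transition layer (Lemma \ref{switch}). Isotropy makes this composition admissible. We deduce a truncation theorem (Theorem \ref{trunc}), which extends to isotropic quasiconvex sets the sharp form of Zhang's lemma \cite{Z} that M\"uller \cite{M2} proved for convex sets. Flattening a map by composition is reminiscent of the opening technique of Brezis and Li \cite{BL}. The use of a maximal function for truncation is classical \cite{AF}, and we use the Baire argument in Kirchheim's form \cite{K}.

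\section{Definitions and preliminary results}
We denote by $|\xi|$ the Euclidean norm of a matrix and by $\|\xi\|$ its operator norm.

\begin{defn}
A continuous function $f:\R^{m\times n}\to\R$ is \emph{quasiconvex} if $|U|f(\xi)\le\int_Uf(\xi+Dh)$ for every $\xi$, every bounded open set $U$ and every $h\in\Wz(U;\R^m)$. We set
\[
H=E^{qc}=\{\xi: f(\xi)\le\max_Ef\ \text{ for every quasiconvex }f\}.
\]
\end{defn}

We recall some standard facts; see \cite[Section 4]{M1}.

\begin{prop}\label{facts}
Let $B$ be a ball of $\R^n$.

\noindent i) $H$ is compact and isotropic. It contains $E$, and it contains the segment $[\xi,\xi']$ whenever $\xi,\xi'\in H$ and $\operatorname{rank}(\xi-\xi')\le1$.

\noindent ii) If $u_j$ are equi-Lipschitz, $u_j\to u$ uniformly on $B$ and $\int_B\dist(Du_j,H)\to0$, then $Du\in H$ a.e. in $B$.

\noindent iii) If $\xi\in H$, there are equi-Lipschitz maps $u_j\in\xi x+\Wz(B;\R^m)$ such that $u_j\to\xi x$ uniformly and $\int_B\dist(Du_j,E)\to0$.
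\end{prop}

The absolute value of a minor is quasiconvex, so the maximal rank of the matrices of $H$ equals that of the matrices of $E$. In particular $\inte H=\emptyset$ unless $E$ contains a matrix of rank $d=\min\{m,n\}$.

\begin{lemma}\label{star}
i) If $\xi\in H$ and $C',C$ are square matrices of operator norm at most $1$, then $C'\xi C\in H$. In particular $0\in H$.

\noindent ii) If $E$ contains a matrix of rank $d$, then $tH\subset\inte H$ for all $t\in[0,1)$.
\end{lemma}
\begin{proof}
Changing the sign of one row or column of $\xi\in H$ gives a matrix of $H$ that differs from $\xi$ by a matrix of rank at most one. Hence any row or column can be multiplied by a number in $[0,1]$ without leaving $H$. The singular value decompositions of $C'$ and $C$ now give i).

For ii), let $\Lambda$ be the set of $z\in[0,\infty)^d$ such that the $m\times n$ diagonal matrix with entries $z$ belongs to $H$. By i), lowering the entries of a point of $\Lambda$ gives a point of $\Lambda$. By hypothesis $\Lambda$ contains a \emph{positive} point, that is, one whose entries are all positive.

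\noindent\emph{Step 1)} Suppose that $z\in\Lambda$, $z_i=a>0$, $z_j=0$, and that replacing both $z_i$ and $z_j$ by some $r>0$ gives a point of $\Lambda$. We claim that both entries can be made positive, within $\Lambda$, by an arbitrarily small change of these two entries only.

We may assume $r<a$. Let $R$ be a plane rotation whose angle has cosine $r/a$. Then $\det(rR-\diag(a,0))=0$. So we remain in $H$ when the $2\times2$ block with indices $i,j$ is replaced by $(1-s)\diag(a,0)+srR$, for $0<s<1$. This block has determinant $sr^2>0$, and its singular values tend to $a$ and $0$ as $s\to0$. The claim follows.

\noindent\emph{Step 2)} We show that every $z\in\Lambda$ is a limit of positive points of $\Lambda$, by induction on the number of nonzero entries of $z$. This is clear for $z=0$. Otherwise, say $z_1>0$. By induction there is a positive $y\in\Lambda$ as close as we like to $(0,z_2,\dots,z_d)$. The point
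\[
z'=(z_1,\min\{z_2,y_2\},\dots,\min\{z_d,y_d\})\in\Lambda
\]
is close to $z$. If $z'_j=0$, Step 1 applies with $i=1$ and $r=\min\{y_1,y_j\}$, and we can keep the new $j$-th entry below $y_j$. Repeating this for each vanishing entry gives a positive point close to $z$.

Now let $z$ list the singular values of $\xi\in H$ in increasing order. By Step 2 there is $y\in\Lambda$ with $y_i>tz_i$ for all $i$. By continuity of the singular values, all matrices near $t\xi$ belong to $H$.
\end{proof}

When $\inte H\ne\emptyset$ we set $\rho(\xi)=\inf\{t>0:\xi\in tH\}$. By Lemma \ref{star},
\[
\{\rho\le t\}=tH,\qquad \{\rho<t\}=\inte(tH)\qquad(t>0).
\]
Hence $\rho$ is continuous and positively homogeneous.

\begin{lemma}\label{chain}
Let $V,W\subset\R^n$ be open and $t,\lambda>0$. Let $v:V\to\R^m$ be Lipschitz with $Dv\in tH$ a.e., and let $\Phi:W\to V$ be $C^1$ with $\|D\Phi\|\le\lambda$. Then $D(v\circ\Phi)\in\lambda tH$ a.e.
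\end{lemma}
\begin{proof}
Fix a ball $B\Subset W$. By Fubini's theorem, for a.e. small $y\in\R^n$ and a.e. $x\in B$, the map $v$ is differentiable at $\Phi(x)+y$ with gradient in $tH$. For such $y$, the gradient of $v(\Phi+y)$ belongs to $\lambda tH$ a.e. in $B$, by Lemma \ref{star} i). Let $y\to0$ and use Proposition \ref{facts} ii).
\end{proof}

\begin{rem}\label{paste}
If $\omega_i\subset\Omega$ are disjoint open sets and $h_i\in\Wz(\omega_i;\R^m)$ are equibounded and equi-Lipschitz, then $\sum h_i\in\Wz(\Omega;\R^m)$. Also, two Lipschitz maps have the same gradient a.e. on the set where they coincide. We use these facts freely.
\end{rem}

\section{Truncation near the quasiconvex hull}
The following lemma is the basis of our constructions.

\begin{lemma}\label{switch}
Let $\eta\in C_c^\infty(\R^n;[0,1])$ and $\eps\in(0,1)$. There are smooth maps $\psi:\R^n\to\R^n$ and $\tau:\R^n\to[0,1]$ such that

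\noindent a) $\psi(x)=x$ and $\tau(x)=\eta(x)$ whenever $\eta(x)\in\{0,1\}$;

\noindent b) $|\psi(x)-x|\le\eps$ and $\|D\psi(x)\|\le1+\eps$ for all $x$;

\noindent c) $\|D\psi(x)\|\le\eps$ whenever $0<\tau(x)<1$.
\end{lemma}
\begin{proof}
\emph{Step 1) One variable.} Let $\beta,\gamma:\R\to[0,1]$ be smooth, with $\beta=0$ on $(-\infty,-1]$, $\beta=1$ on $[1,\infty)$, $\gamma=1$ on $[-1,1]$ and $\gamma=0$ outside $(-2,2)$. For $\kappa\in(0,1/2)$ and $(y,s)\in\R\times[0,1]$, put
\[
\zeta(y,s)=\frac{4s-2+\cos2\pi y}{\kappa},\qquad \bar\gamma(s)=\int_0^1\gamma(\zeta(y,s))\,dy.
\]
As $\kappa\to0$, $\bar\gamma\to0$ uniformly. Fix $\kappa$ such that $1-\bar\gamma\ge(1+\eps/2)^{-1}$, and define
\[
q(y,s)=\beta(\zeta(y,s)),\qquad p(y,s)=\int_0^y\frac{1-\gamma(\zeta(z,s))}{1-\bar\gamma(s)}\,dz.
\]
These functions are smooth, and $p-y$ and $q$ are $1$-periodic in $y$. Moreover
\begin{gather}
p(y,s)=y\ \text{ and }\ q(y,s)=s\quad\text{if }s\in\{0,1\},\label{pq1}\\
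0\le\partial_yp\le1+\eps/2,\qquad\partial_yp=0\ \text{ where }0<q<1.\label{pq2}
\end{gather}

\noindent\emph{Step 2) Iteration over the coordinates.} Set $\sigma_0=\eta$ and, for $i=1,\dots,n$,
\[
\psi_i(x)=h_i\,p\big(x_i/h_i,\sigma_{i-1}(x)\big),\qquad \sigma_i(x)=q\big(x_i/h_i,\sigma_{i-1}(x)\big).
\]
By \eqref{pq1}, $\sigma_i=\sigma_{i-1}$ and $\psi_i=x_i$ wherever $\sigma_{i-1}\in\{0,1\}$. In particular each $\sigma_i$ is smooth with compact support. We have
\[
\nabla\psi_i=(\partial_yp)\,e_i+h_i(\partial_sp)\nabla\sigma_{i-1}.
\]
Once $\sigma_{i-1}$ is known, choose $h_i>0$ so small that the last term and $\psi_i-x_i$ are both bounded by $\eps/(2n)$.

Let $\psi=(\psi_1,\dots,\psi_n)$ and $\tau=\sigma_n$. Property a) holds. Up to an error of norm at most $\eps/2$, the matrix $D\psi$ is diagonal with entries $\partial_yp(x_i/h_i,\sigma_{i-1})$. This gives b). If $0<\tau(x)<1$, then $0<\sigma_i(x)<1$ for every $i$, so all these entries vanish by \eqref{pq2}. This gives c).
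\end{proof}

\begin{thm}\label{trunc}
For all $L,\eps>0$ there is a constant $C_0$ with the following property. For every $L$-Lipschitz map $u:\R^n\to\R^m$ there is a Lipschitz map $w:\R^n\to\R^m$ such that
\[
\dist(Dw,H)\le\eps\ \text{ a.e.},\qquad|\{w\ne u\}|\le C_0\int_{\R^n}\dist(Du,H).
\]
\end{thm}
\begin{proof}
Put $g=\dist(Du,H)$. We may assume $\int g<\infty$, since otherwise $w=0$ will do. We use small constants $\eps_1\in(0,1/100)$, $\delta'>0$ and $\delta\in(0,\eps)$. They are chosen in this order, and independently of $u$. The letter $C$ denotes constants depending only on $n$.

\noindent\emph{Step 1) Local replacements.} By Proposition \ref{facts} ii) and the Ascoli theorem, given $\delta'$ we can choose $\delta$ so that the following holds. If $g$ has mean at most $\delta$ on a ball of radius $r$, then on that ball there is an $L$-Lipschitz map $v$ with $Dv\in H$ a.e. and $|v-u|\le\delta'r$. (By scaling it is enough to consider the unit ball, where one argues by contradiction.)

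Let $O$ be the union of the open balls on which the mean of $g$ exceeds $\delta$. Then $|O|\le5^n\delta^{-1}\int g$, and $g\le\delta$ a.e. outside $O$. If $O$ is empty we take $w=u$. Otherwise let $d(x)=\dist(x,\R^n\setminus O)$.

Take a Whitney covering of $O$ by balls $B_i=B(x_i,r_i)$ with $r_i=d(x_i)/20$. The family $\{4B_i\}$ is locally finite in $O$, and the indices split into $N=N(n)$ classes $I_1,\dots,I_N$, within each of which the balls $4B_i$ are disjoint. On $4B_i$ we have $16r_i\le d\le24r_i$. The ball $40B_i$ is not contained in $O$, so the mean of $g$ on it is at most $\delta$. We obtain $L$-Lipschitz maps $v_i$ with
\begin{equation}\label{vi}
Dv_i\in H\ \text{ a.e.},\qquad|v_i-u|\le40\delta'r_i\quad\text{on }4B_i.
\end{equation}

\noindent\emph{Step 2) A partition of unity.} Define $\eps_0$ by $(1+\eps_0)^N=1+\eps_1$. Fix a cut-off function $\eta$, equal to $1$ on $B(0,2)$ and supported in $B(0,5/2)$. Let $\psi,\tau$ be given by Lemma \ref{switch} for $\eta$ and $\eps_0$, and put $M=\|\nabla\tau\|_\infty$. Define smooth maps $\Psi_k:O\to O$ by
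\[
\Psi_k(x)=x_i+r_i\,\psi\Big(\frac{x-x_i}{r_i}\Big)\quad\text{if }x\in3B_i,\ i\in I_k,
\]
and $\Psi_k(x)=x$ elsewhere. Then $|\Psi_k(x)-x|\le\eps_0d(x)$ and $\|D\Psi_k\|\le1+\eps_0$. Let $P_k=\Psi_{k+1}\circ\dots\circ\Psi_N$, with $P_N$ the identity, and let $\Phi=P_0$. Since $d$ is $1$-Lipschitz,
\begin{equation}\label{Pk}
|P_k(x)-x|\le\eps_1d(x),\qquad\|DP_k\|\le1+\eps_1\qquad(0\le k\le N).
\end{equation}
For $i\in I_k$ set
\[
\theta_i(x)=\tau\Big(\frac{P_k(x)-x_i}{r_i}\Big).
\]
By \eqref{Pk}, $\theta_i=1$ on $B_i$. If $\theta_i(x)\ne0$, then $P_k(x)\in\frac52B_i$. Hence $d(x)\le25r_i$, and both $x$ and $\Phi(x)$ lie in $3B_i$. It follows that
\[
\chi_i=\theta_i\prod_{j<i}(1-\theta_j)
\]
is a smooth, locally finite partition of unity on $O$, with $\sum_i|\nabla\chi_i|\le CM/d$.

Let $G$ be the open set where $0<\theta_i<1$ for some $i$. At each point of $O\setminus G$ one of the $\chi_i$ equals $1$. At each point of $G$ one factor in the chain rule for $D\Phi$ has norm at most $\eps_0$, by Lemma \ref{switch} c). Therefore
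\begin{equation}\label{smallPhi}
\|D\Phi\|\le\eps_0(1+\eps_0)^{N-1}\le\eps_1\quad\text{on }G.
\end{equation}

\noindent\emph{Step 3) Gluing.} Put $w=\sum_i\chi_i\,(v_i\circ\Phi)$ in $O$, and $w=u$ outside $O$. Almost everywhere on $\{\chi_i=1\}$ we have $Dw=D(v_i\circ\Phi)\in(1+\eps_1)H$, by Lemma \ref{chain}. Since $\sum\nabla\chi_i=0$,
\[
Dw=\sum_i\chi_iD(v_i\circ\Phi)+\sum_i\big((v_i-u)\circ\Phi\big)\otimes\nabla\chi_i\quad\text{a.e. in }O.
\]
So \eqref{vi} and \eqref{smallPhi} give $\|Dw\|\le L\eps_1+CM\delta'$ a.e. in $G$. Recall that $0\in H$. Choosing first $\eps_1$, which fixes $M$, and then $\delta'$, we obtain $\dist(Dw,H)\le\eps$ a.e. in $O$.

Finally, $|w-u|\le(L\eps_1+C\delta')d$ in $O$. Hence $w$ is Lipschitz on $\R^n$, and $Dw=Du$ a.e. outside $O$, where $g\le\delta<\eps$. The theorem holds with $C_0=5^n/\delta$.
\end{proof}

\begin{cor}\label{relax}
Let $\xi\in H$, let $\eps>0$ and let $B$ be a ball. There are Lipschitz maps $v_j$ such that $\dist(Dv_j,H)\le\eps$ a.e., $v_j\to\xi x$ uniformly on $B$, and $\int_B\dist(Dv_j,E)\to0$.
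\end{cor}
\begin{proof}
Extend the maps $u_j$ of Proposition \ref{facts} iii) by $\xi x$ outside $B$. Then $\int_{\R^n}\dist(Du_j,H)\to0$. The maps $v_j$ given by Theorem \ref{trunc} are equi-Lipschitz and satisfy $|\{v_j\ne u_j\}|\to0$, which implies the two convergences.
\end{proof}

\section{The existence theorems}
If $\inte H=\emptyset$, then $u=\varphi$ is a solution in Theorems \ref{main} and \ref{plane}. So, except in the proof of Corollary \ref{closure}, we assume in this section that $\inte H\ne\emptyset$. We fix $c$ such that $|\xi|\le c$ on $H$ and $\rho(\xi)\le c\|\xi\|$ for all $\xi$.

\begin{prop}\label{dense}
Let $u$ be Lipschitz on a ball $B$ with $\esssup\rho(Du)<1$, and let $\eps>0$. There is $\tilde u\in u+\Wz(B;\R^m)$ such that
\[
\esssup\rho(D\tilde u)<1,\qquad\|\tilde u-u\|_\infty\le\eps,\qquad\int_B\dist(D\tilde u,E)\le\eps|B|.
\]
\end{prop}
\begin{proof}
Choose $s\in[1/2,1)$ such that $\rho(Du)\le s$ a.e. and $\dist(\cdot,E)\le\eps/4$ on $sE$. Let $U$ be the unit ball, and choose $\eta\in C_c^\infty(U;[0,1])$ with $|U\cap\{\eta\ne1\}|\le\eps|U|/(8c)$. Take $\eps_0>0$, smaller than the distance from the support of $\eta$ to $\partial U$, such that
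\[
s':=s(1+\eps_0)^2<1,\qquad c^2\eps_0\le1/4.
\]
Let $\psi,\tau$ be given by Lemma \ref{switch} for $\eta$ and $\eps_0$; then $\psi(U)\subset U$. Fix $\delta>0$ with $2c\delta\|\nabla\tau\|_\infty\le1/4$.

Let $x_0$ be a point where $u$ is differentiable and $\xi=Du(x_0)\in sH$. Apply Corollary \ref{relax} to $\xi/s$ and multiply by $s$. As $H\subset\inte((1+\eps_0)H)$, we obtain a Lipschitz map $v$ on $U$ with
\[
\rho(Dv)\le s(1+\eps_0)\ \text{ a.e.},\qquad|v(y)-\xi y|\le\delta,\qquad\int_U\dist(Dv,E)\le\frac\eps2|U|.
\]
For all small $r$, the map $u_r(y)=(u(x_0+ry)-u(x_0))/r$ also satisfies $|u_r(y)-\xi y|\le\delta$ on $U$. Define
\[
w=(1-\tau)\,u_r\circ\psi+\tau\,v\circ\psi.
\]
By Lemma \ref{chain}, $\rho(Dw)\le s'$ a.e. on $\{\tau=0\}\cup\{\tau=1\}$. On $\{0<\tau<1\}$ we have $\|Dw\|\le c\eps_0+2\delta\|\nabla\tau\|_\infty$, hence $\rho(Dw)\le1/2$. Moreover $w=u_r$ near $\partial U$ and $w=v$ on $\{\eta=1\}$. In particular $\int_U\dist(Dw,E)\le\eps|U|$.

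By Vitali's theorem, almost all of $B$ is covered by disjoint balls $B(x_0,r)\subset B$ of this kind, with $r\le\eps/(2c)$. On each of them replace $u$ by $u(x_0)+rw((x-x_0)/r)$. Since $s'$ does not depend on the ball, the resulting map has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The points at which the second alternative of the hypothesis holds form an open set $\omega$, and $D\varphi\in E$ a.e. outside $\omega$. Cover almost all of $\omega$ by disjoint balls $B\Subset\omega$ of radius at most $\eps/(2c)$. By Remark \ref{paste} it suffices to solve \eqref{P} on each of them; the estimate $\|u-\varphi\|_\infty\le\eps$ is then automatic.

On such a ball $\esssup\rho(D\varphi)<1$, by compactness. Let $X$ be the closure, in the uniform norm, of the nonempty set
\[
X_0=\{u\in\varphi+\Wz(B;\R^m):\esssup\rho(Du)<1\}.
\]
Then $X$ is a complete metric space contained in $\varphi+\Wz(B;\R^m)$. The map $u\mapsto Du$ from $X$ to $L^1(B)$ is the pointwise limit of the continuous maps obtained by mollifying $u-\varphi$. By Baire's theorem it has a point of continuity $u$.

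Proposition \ref{dense} provides $u_j\in X_0$ such that $u_j\to u$ uniformly and $\int_B\dist(Du_j,E)\to0$. By continuity $Du_j\to Du$ in $L^1$. Hence $Du\in E$ a.e. \qed

\begin{proof}[Proof of Corollary \ref{closure}]
The inclusion $\mathcal A\subset H$ follows from the definition of quasiconvexity. For the other one, let $r$ be the maximal rank of the matrices of $E$. We may assume $r\ge1$. Let $P\zeta$ denote the first $r$ rows of a matrix $\zeta$, and let $E'\subset\R^{r\times n}$ be the set of matrices which belong to $E$ when completed by zero rows. The set $E'$ is compact and isotropic, and it contains a matrix of rank $r$.

Every matrix of $PE$ has the form $C'\zeta$ with $\zeta\in E'$ and $\|C'\|\le1$. So $PE\subset(E')^{qc}$, by Lemma \ref{star} i). Since $f\circ P$ is quasiconvex whenever $f$ is, it follows that $PH\subset(E')^{qc}$.

Let $\xi\in H$ and $0\le t<1$. As $\xi$ has rank at most $r$, we may assume by isotropy that its last $m-r$ rows vanish. By Lemma \ref{star} ii), $tP\xi\in\inte(E')^{qc}$. We solve the problem for $E'$ and the datum $tP\xi x$ by Theorem \ref{main}, and we complete the solution by zero components.
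\end{proof}

\subsection{Proof of Theorem \ref{plane}}
Let $n=2$. After multiplying $E$ and $\varphi$ by a constant, we may assume $\max_H\|\cdot\|=1$. By Lemma \ref{star} i), $\|\xi\|\le\rho(\xi)$, with equality if $\xi$ has rank at most one. We shall reduce to Theorem \ref{main} by modifying $\varphi$ inside small triangles.

\begin{lemma}\label{triangle}
For every $\alpha\in(0,1)$ there is $\delta>0$ with the following property. Let $T$ be a closed isosceles right triangle, and let $\ell$ be affine with $\rho(D\ell)\le\alpha$. Let $f:\partial T\to\R^m$ be $1$-Lipschitz on each side and equal to $\ell$ at the vertices. Assume that
\begin{equation}\label{var}
\int_{[z,z']}|(f-\ell)'|\le\delta|z'-z|
\end{equation}
whenever $z$ is a vertex and $z'$ lies on a side issuing from $z$. Then $f$ has a Lipschitz extension $u$ to $T$ such that the essential supremum of $\rho(Du)$ on each compact subset of $\inte T$ is less than $1$.
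\end{lemma}
\begin{proof}
Over each side, consider the isosceles triangle $\Delta\subset T$ whose base angles have tangent $1/3$. Since $1/3<\tan(\pi/8)$, these three triangles have disjoint interiors. Outside them we set $u=\ell$. To define $u$ on one of them, we rescale and choose coordinates so that
\[
\Delta=\{(s,t):0\le s\le1,\ 0\le t\le k(s)/3\},\qquad k(s)=\min\{s,1-s\},
\]
and $\ell(s,t)=sa+ta'$, where $|a|,|a'|\le\alpha$. We write $f(s)$ for $f(s,0)$.

Put $\sigma_0(s)=\int_0^s|f'|$ and $l=\sigma_0(1)$. Then $f=\gamma\circ\sigma_0$ for a $1$-Lipschitz curve $\gamma:[0,l]\to\R^m$. Set $g(s)=\gamma(ls)$. Using \eqref{var} at both endpoints, we find
\[
\big|l-|a|\big|\le\delta,\qquad|f(s)-sa|\le\delta k(s),\qquad|\sigma_0(s)-ls|\le2\delta k(s).
\]
Hence $|g(s)-sa|\le3\delta k(s)$.

Let $\alpha'=(1+\alpha)/2$. We shall choose $\mu\in(0,1/6)$ first, and then $\delta$, with $\alpha+5\delta\le\alpha'$. Put $y=t/(\mu k(s))$, so that $|\partial_sy|=y/k$ and $\partial_ty=1/(\mu k)$. We define $u$ in three layers.

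\noindent\emph{Step 1) The layer $0\le y\le1$.} Set $u=\gamma\circ\sigma$, where $\sigma=(1-y^2)\sigma_0(s)+y^2ls$. Then
\[
|\partial_s\sigma|\le1-y^2+y^2(l+4\delta)\le1-(1-\alpha')y^2,\qquad|\partial_t\sigma|\le4\delta y/\mu.
\]
If $\delta/\mu$ is small, it follows that $|\nabla\sigma|^2\le1-(1-\alpha')y^2/2$. For every vector $e$ we have $|Du\,e|\le|\nabla\sigma\cdot e|$ a.e. So $Du$ has rank at most one, and $\rho(Du)\le|\nabla\sigma|$.

\noindent\emph{Step 2) The layer $1\le y\le2$.} Set $u=(2-y)g(s)+(y-1)sa$. Then
\[
Du=\big((2-y)g'+(y-1)a\big)\otimes e_1+(sa-g)\otimes\nabla y.
\]
The first term has rank at most one and norm at most $\alpha'$, so it lies in $\alpha'H$. The second has norm at most $3\delta(2+1/\mu)$.

\noindent\emph{Step 3) The layer $2\mu k(s)\le t\le k(s)/3$.} Set
\[
u=sa+\frac{t-2\mu k(s)}{1-6\mu}\,a'.
\]
Then $Du=D\ell+O(\mu)$, and $u=\ell$ on the two upper sides of $\Delta$.

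The three definitions agree on the interfaces, and $u=f$ for $t=0$. Since $\rho$ is uniformly continuous on bounded sets, we can choose $\mu$ and then $\delta$, depending only on $\alpha$ and $H$, so that $\rho(Du)\le(1+\alpha')/2$ in the last two layers. In the first layer, $y$ is bounded away from $0$ on compact subsets of $\inte T$. The lemma follows.
\end{proof}

We now prove Theorem \ref{plane}. Let $\Omega'=\{x:D\varphi(x)\in\inte H\}$. By the theorems of Fubini and Lebesgue, for a.e. $z\in\Omega$ and each $e\in\{\pm e_1,\pm e_2,\pm(e_1-e_2)\}$, the map $\varphi$ is differentiable at $z+se$ for a.e. small $s$, and
\begin{equation}\label{leb}
\frac1h\int_0^h|D\varphi(z+se)-D\varphi(z)|\,ds\to0\quad\text{as }h\to0^+.
\end{equation}
By the theorems of Lusin and Egorov, almost all of $\Omega'$ is covered by countably many compact sets $Z\subset\Omega'$, consisting of such points, on which $D\varphi$ is continuous and \eqref{leb} is uniform.

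Let $x_0\in Z$ be a density point of $Z$, and let $\xi=D\varphi(x_0)$. For every small $r$ there is a triangle $T_r\ni x_0$ whose vertices $z$, $z+re_1$, $z+re_2$ lie in $Z$. Indeed, the points $z$ for which this triangle contains $x_0$ form a set of area $r^2/2$, and each of the three conditions on the vertices excludes an area $o(r^2)$.

By the choice of $Z$, the variation of $\varphi-\xi x$ from a vertex $z$ of $T_r$ to a point $z'$ of an adjacent side is $o(1)|z'-z|$, uniformly as $r\to0$. In particular, the affine map $\ell$ that agrees with $\varphi$ at the vertices satisfies $D\ell\to\xi$. So for small $r$, Lemma \ref{triangle} applies to $f=\varphi|_{\partial T_r}$ with $\alpha=(1+\rho(\xi))/2$.

By Vitali's theorem, almost all of $\Omega'$ is covered by disjoint triangles of this kind, contained in $\Omega$ and of diameter at most $\eps/4$. On each of them, replace $\varphi$ by the extension given by the lemma. We obtain $\tilde\varphi\in\varphi+\Wz(\Omega;\R^m)$ with $\|\tilde\varphi-\varphi\|_\infty\le\eps/2$. Almost everywhere outside the triangles, $D\tilde\varphi=D\varphi\in E$. Thus $\tilde\varphi$ satisfies the hypothesis of Theorem \ref{main}, and that theorem, applied with $\eps/2$, concludes the proof. \qed

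\section{A counterexample in higher dimensions}
In this section $E=\{\xi:|\xi|=1\}$, with $m\ge2$ and $n\ge3$. Then $H=\{\xi:|\xi|\le1\}$, because this ball is convex and each of its points lies on a rank one segment with endpoints in $E$.

Let $\mathbb D$ be the unit disc, with polar coordinates $(r,\vartheta)$. For an integer $k\ge2$, define $g_k:\mathbb D\to\R^m$ by
\[
g_k=\frac{r}{\sqrt{1+k^2}}\,(\cos k\vartheta,\sin k\vartheta,0,\dots,0).
\]
Then $|Dg_k|=1$ a.e. and $|g_k|\le1/k$. Although these maps are uniformly small, they are rigid.

\begin{lemma}\label{rigid}
If $h\in\Wz(\mathbb D;\R^m)$ and $|Dg_k+Dh|\le1$ a.e., then $h=0$.
\end{lemma}
\begin{proof}
Let $p=k^2-1$. The field $r^pDg_k$ is Lipschitz, and $\operatorname{div}(r^pDg_k)=(p+1-k^2)r^{p-2}g_k=0$. Therefore
\[
\int_{\mathbb D}r^p\ge\int_{\mathbb D}r^p|Dg_k+Dh|^2=\int_{\mathbb D}r^p+\int_{\mathbb D}r^p|Dh|^2.\qedhere
\]
\end{proof}

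\begin{proof}[Proof of Theorem \ref{counter}]
After a translation and a dilation, we may assume $\Omega\subset\mathbb D\times\R^{n-2}$. Choose a compact, perfect, nowhere dense set $F\subset\R$ such that $\Omega\cap\{x_3\in F\}$ has positive measure. Let $J_j=(t_j-h_j,t_j+h_j)$ be the bounded components of $\R\setminus F$. Every point of $F$ is a limit of midpoints $t_j$.

Choose integers $k_j\ge\max\{2,\pi/h_j\}$. On $\mathbb D\times\R^{n-2}$ define
\[
\varphi(x)=\cos\Big(\frac{\pi(x_3-t_j)}{2h_j}\Big)\,g_{k_j}(x_1,x_2)\quad\text{if }x_3\in J_j,
\]
and $\varphi(x)=0$ elsewhere. If $\phi$ denotes the argument of the cosine, then in the $j$-th slab
\[
|D\varphi|^2\le\cos^2\phi+\tfrac14\sin^2\phi,
\]
which is less than $1$ for $x_3\ne t_j$. So $\varphi$ is Lipschitz and $|D\varphi|<1$ a.e.

Suppose that $u$ solves \eqref{P}, and extend it by $\varphi$ outside $\Omega$. Then $|Du|\le1$ a.e. The restriction $v$ of $u$ to a disc $\mathbb D\times\{(x_3,\dots,x_n)\}$ satisfies $|Dv|\le1$ a.e. This is true for almost every such disc by Fubini's theorem, and hence for all of them, since a convex constraint passes to uniform limits.

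By Lemma \ref{rigid}, $u=\varphi$ on every disc with $x_3=t_j$. By continuity, $u=\varphi=0$ on $\{x_3\in F\}$. Hence $Du=0$ on a subset of $\Omega$ of positive measure, which contradicts $Du\in E$.
\end{proof}

\section{Affine data for $2\times2$ matrices}
Let $m=n=2$, and let $\lambda_1(\xi)\le\lambda_2(\xi)$ be the singular values of $\xi$. Put $K=\{(\lambda_1(\xi),\lambda_2(\xi)):\xi\in E\}$ and
\[
b^*=\max_{(a,b)\in K}b,\qquad J=\max_{(a,b)\in K}ab,\qquad b_0=\max\{b:(a,b)\in K,\ ab=J\}.
\]

\begin{thm}\label{affine}
Let $\Omega\subset\R^2$ be bounded, open and nonempty. Problem \eqref{P} with $\varphi(x)=\xi x$ has a solution if and only if
\[
\xi\in E\cup\inte E^{qc}\qquad\text{or}\qquad|\det\xi|=J\ \text{ and }\ \lambda_2(\xi)<b_0.
\]
\end{thm}

The case $E=\{0\}$ is trivial, so we assume $b^*>0$. Following \cite{CT,C}, we set
\[
f_\theta(a,b)=ab+\theta(b-a)=\theta^2+(a+\theta)(b-\theta),\qquad\mu(\theta)=\max_Kf_\theta.
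\]
Note that $\mu(\theta)>\theta^2$ for $0<\theta<b^*$, and $\mu(b^*)=(b^*)^2$. Let
\[
Q=\{\xi:f_\theta(\lambda_1(\xi),\lambda_2(\xi))\le\mu(\theta)\ \text{ for all }\theta\in[0,b^*]\}.
\]
Croce \cite[Theorem 3.1]{C} proved that $Q=\Rco E$ if $E$ contains no singular matrix.

It follows that $Q\subset H$ in all cases. To see this, let $E_k$ be the isotropic set defined by $K+(1/k,1/k)$, with corresponding $\mu_k$ and $Q_k$. We have $\mu_k\ge\mu$ on $[0,b^*]$. If $\xi\in Q$, then $\lambda_2(\xi)\le b^*$, so $f_\theta(\lambda_1(\xi),\lambda_2(\xi))\le\theta^2\le\mu_k(\theta)$ for $\theta\in[b^*,b^*+1/k]$. Thus $Q\subset Q_k\subset E_k^{qc}$. Since $\max_{E_k}f\to\max_Ef$ for every continuous $f$, we get $Q\subset H$.

We also use the following special case of a theorem of M\"uller and \v Sver\'ak \cite[Theorem 1.3]{MS}.

\begin{prop}\label{MS}
Let $J\ne0$, let $\Sigma=\{\det=J\}$ and let $E_0\subset\Sigma$ be compact. Let $U_i$, $i\ge1$, be uniformly bounded, relatively open subsets of $\Sigma$ with $\sup_{U_i}\dist(\cdot,E_0)\to0$. Assume that each matrix of $U_i$ lies on a rank one segment with endpoints in $U_{i+1}$. Then for every $\xi\in U_1$ there is $u\in\xi x+\Wz(\Omega;\R^2)$ with $Du\in E_0$ a.e.
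\end{prop}

\begin{proof}[Proof of Theorem \ref{affine}]
By isotropy we may assume $\xi=\diag(\xi_1,\xi_2)$ with $0\le\xi_1\le\xi_2$.

\noindent\emph{Step 1) Sufficiency.} The case $\xi\in E\cup\inte H$ is covered by Theorem \ref{main}. Suppose that $\xi_1\xi_2=J$ and $\xi_2<b_0$. If $J=0$, then $\xi\in tH$ for some $t<1$, and Corollary \ref{closure} applies.

If $J>0$, choose $\xi_2<\beta_1<\beta_2<\dots$ with $\beta_i\to b_0$, and put $\beta_0=0$. Apply Proposition \ref{MS} with
\[
E_0=\Sigma\cap\{\lambda_2=b_0\}\subset E,\qquad U_i=\Sigma\cap\{\beta_{i-1}<\lambda_2<\beta_i\}.
\]
The hypothesis on segments holds because, for $\zeta\in\Sigma$, the rank one line $t\mapsto\zeta(I+te_1\otimes e_2)$ stays in $\Sigma$, and $\lambda_2\to\infty$ along it in both directions.

In the remaining steps, $u$ is a solution, extended by $\xi x$ outside $\Omega$, and $\xi\notin\inte H$. Since $Q\subset H$, there is $\theta\in[0,b^*]$ with $f_\theta(\xi_1,\xi_2)\ge\mu(\theta)$. We distinguish three cases.

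\noindent\emph{Step 2) $\theta=0$.} Here $\det\xi\ge J\ge\det Du$ a.e. in $\Omega$. Since $\det Du$ has mean $\det\xi$, equality holds throughout. Hence $\lambda_2(Du)\le b_0$ a.e. in $\Omega$, and by convexity $\xi_2\le b_0$. If $\xi_2=b_0$, then $\xi\in E$. Otherwise the second alternative of the theorem holds.

\noindent\emph{Step 3) $\theta=b^*$.} Here $\xi_2\ge b^*\ge|\partial_2u|$ a.e. in $\Omega$, while $\partial_2u$ has mean $\xi_2e_2$. So $\partial_2(u-\xi x)=0$. Thus $u=\xi x$ and $\xi\in E$.

\noindent\emph{Step 4) $0<\theta<b^*$.} Consider the null Lagrangian $\mathcal L(A)=\det A+\theta(A_{22}-A_{11})$. For $A\in E$ with singular values $(a,b)$, we claim that
\begin{equation}\label{calib}
\mathcal L(A)\le\det A+\theta\sqrt{(A_{11}-A_{22})^2+(A_{12}+A_{21})^2}\le\mu(\theta).
\end{equation}
The square root equals $\sqrt{|A|^2-2\det A}$. So the middle term is $f_\theta(a,b)$ if $\det A\ge0$. If $\det A<0$, it is $\theta^2+(\theta-a)(b-\theta)$, which is at most $\max\{\theta^2,f_\theta(a,b)\}$. This proves \eqref{calib}.

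The mean of $\mathcal L(Du)$ on $\Omega$ is $\mathcal L(\xi)=f_\theta(\xi_1,\xi_2)\ge\mu(\theta)$. Hence $\mathcal L(\xi)=\mu(\theta)$, and equality holds in \eqref{calib} for $A=Du$ a.e. in $\Omega$. Therefore
\begin{equation}\label{system}
\mathcal L(Du)=\mu(\theta),\qquad\partial_1u_2+\partial_2u_1=0\qquad\text{a.e. in }\R^2.
\end{equation}
Put
\[
\kappa=\sqrt{\mu(\theta)-\theta^2}>0,\qquad S=\begin{pmatrix}\theta&\kappa\\ \kappa&-\theta\end{pmatrix},\qquad v(x)=u(x)+Sx.
\]
By \eqref{system}, $\det Dv=0$ and $\partial_1v_2+\partial_2v_1=2\kappa$ a.e. The matrix $\xi+S$ has rank one; let the unit vector $\nu$ span its range. The function $g=\nu^\perp\cdot v$ has compact support.

Since $Dv$ has rank at most one, $\nabla(gv_i)$ and $\nabla g$ are parallel a.e. The Jacobian of a compactly supported Lipschitz map has zero integral. Hence, for $i\in\{1,2\}$ and $\{j,k\}=\{1,2\}$,
\[
0=\int\det D(x_kgv_i,\,g)=\pm\int gv_i\,\partial_jg.
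\]
Consequently
\[
2\kappa\int g^2=\int g^2(\partial_1v_2+\partial_2v_1)=-2\int g\,(v_2\partial_1g+v_1\partial_2g)=0.
\]
So $g=0$, that is, $u-\xi x=h\nu$ for a compactly supported scalar function $h$. The second equation of \eqref{system} becomes $\nu_2\partial_1h+\nu_1\partial_2h=0$, whence $h=0$. Again $u=\xi x$ and $\xi\in E$.
\end{proof}

\end{document}
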